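\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\GL}{GL}

\title{On the Real Spectrum of Products of Random Matrices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the first part of this paper we consider a product of $n$ independent real $N\times N$ matrices, each of which has i.i.d.\ entries. We show that all its eigenvalues are real with probability at least $1-9Ne^{-c_Nn}$, where $c_N>0$ is explicit and depends only on $N$. Nothing is assumed about the laws of the entries, and they may change from one factor to the next. This proves a conjecture of T.~R.~Reddy in a distribution-free form. It also gives a lower bound for all gaps between Lyapunov exponents that does not depend on the law.

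In the second part we study the dependence on $N$ for centred entries with a regular density. We show that every gap between consecutive Lyapunov exponents is at least $2/(4JN+1)$, where $J$ is a Fisher information of the law. The smallest gap has order $1/N$ for each such law, and Gaussian matrices attain the constant asymptotically. We deduce that $O(N\log N)$ factors suffice to make the whole spectrum real.
\end{abstract}

\section{Introduction}

The non-real eigenvalues of a real matrix occur in conjugate pairs, and a large random matrix has many such pairs. Edelman, in \cite{Ede97}, showed that an $N\times N$ matrix with i.i.d.\ standard Gaussian entries avoids them with probability $2^{-N(N-1)/4}$. Multiplication reverses this picture. Lakshminarayan, in \cite{Lak13}, observed that a long product of such matrices tends to have only real eigenvalues, and Forrester, in \cite{For14}, confirmed this by an exact formula. Hameed, Jain and Lakshminarayan, in \cite{HJL15}, found the same behaviour numerically for several other distributions. T.~R.~Reddy, in his thesis \cite{Red16a}, conjectured that it holds for every distribution, and proved it for those with an atom.

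A conjugate pair consists of two eigenvalues of equal modulus. The conjecture is therefore close to the simplicity of the Lyapunov spectrum, and for one fixed distribution it can be reached through the theory of random walks on linear groups, as we explain in Section \ref{sec:background}. That theory leaves two questions about the universality of the phenomenon. Can an unfavourable distribution delay it for an arbitrarily long time? How many factors are needed when the matrices are large?

We answer the first question completely. For each $N$ there is one exponential rate that works for all distributions, even if a new distribution is chosen for every factor. For the second question we treat densities with finite Fisher information. We find the exact order of the smallest Lyapunov gap, and we bound the number of factors by a quantity that is, in the Gaussian case, within a logarithm of the truth.

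\subsection{Outline}
\begin{itemize}
\item In Section \ref{sec:results}, we recall the conjecture and the earlier results. We then state our two theorems with some consequences and examples.
\item In Section \ref{sec:proof1}, we prove the distribution-free bound. The proof is combinatorial, and uses neither moments nor stationary measures.
\item In Section \ref{sec:proof2}, we prove the bounds in high dimension, starting from the Cram\'er--Rao inequality.
\end{itemize}

\section{Products of real random matrices with all eigenvalues real.}\label{sec:results}

\subsection{Background}\label{sec:background}

Throughout, $N\geq2$, the $X_t$ are independent real $N\times N$ random matrices, and $A_n=X_1X_2\cdots X_n$. We list the eigenvalues of a matrix $M$ as $|\lambda_1(M)|\geq|\lambda_2(M)|\geq\dots$ and its singular values as $\sigma_1(M)\geq\sigma_2(M)\geq\dots$. Define
\[
\rho_k(M)=\frac{|\lambda_{k+1}(M)|}{|\lambda_k(M)|}\in[0,1],
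\]
with $0/0=0$. If a real matrix $M$ has a non-real eigenvalue, then $\rho_k(M)=1$ for some $k$. When the $X_t$ are identically distributed, their Lyapunov exponents are $\gamma_k=\lim_n\frac1n\E\log\sigma_k(A_n)$.

\begin{conjecture}[T.~R.~Reddy \cite{Red16a,Red16b}]
Let $\mu$ be any probability measure on $\R$, and let all entries of $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$. Then the probability that the spectrum of $A_n$ is real tends to $1$ as $n\to\infty$.
\end{conjecture}

Apart from the Gaussian case \cite{For14} and the atomic case \cite{Red16a}, real spectrum was established for isotropic matrices with a logarithmic moment by N.~K.~Reddy in \cite{NKR16}. More follows from general theory. If $\mu$ has no atoms, the support of $X_1$ is Zariski dense. By the theorem of Gol'dsheid and Margulis \cite{GM89}, every exterior power of $X_1$ is then strongly irreducible and proximal. Under moment conditions, the results of Guivarc'h and Raugi \cite{GR85} and of Benoist and Quint \cite{BQ16} separate the singular values and the eigenvalues of $A_n$. The moment conditions were removed by P\'eneau.

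\begin{theorem}[P\'eneau \cite{Pen24}]
Let $\nu$ be a strongly irreducible and proximal probability measure on $\GL_d(\R)$, and let $M_n$ be a product of $n$ independent samples from $\nu$. There are $\alpha,\beta,C>0$, depending on $\nu$, such that
\[
\Pr\bigl(\sigma_2(M_n)/\sigma_1(M_n)\geq e^{-\alpha n}\bigr)\leq Ce^{-\beta n}.
\]
\end{theorem}

P\'eneau also obtains the corresponding estimate for $\rho_1(M_n)$. So the conjecture for a fixed $\mu$ should be regarded as a consequence of \cite{GM89} and \cite{Pen24}, although we have not seen this recorded. The constants obtained in this way depend on $\mu$. Compactness does not make them uniform, because a sequence of laws may have features at unrelated scales, and its limit may generate a reducible semigroup.

Gaps that are uniform over a class of products are known when the factors carry absolutely continuous noise of a prescribed size. See Atnip, Froyland, Gonz\'alez-Tokman and Quas \cite{AFGQ23}, and Bednarski, DeWitt and Quas \cite{BDQ25}. Drogin, in \cite{Dro26}, has developed a quantitative form of Furstenberg's theory for large matrices. For Gaussian entries the exponents are known exactly.

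\begin{theorem}[Newman \cite{New86}]\label{newman}
For standard Gaussian entries, $\gamma_k=\frac12\log2+\frac12\Psi\bigl(\frac{N-k+1}{2}\bigr)$, where $\Psi$ is the digamma function. In particular $\gamma_1-\gamma_2\sim\frac1{2N}$ as $N\to\infty$.
\end{theorem}

The following law of large numbers is needed only for Corollary \ref{cor:lyap}.

\begin{theorem}[Aoun--Sert \cite{AS21}]\label{aounsert}
If the $X_t$ are i.i.d., invertible, and $\E\log\max(\|X_1\|,\|X_1^{-1}\|)<\infty$, then $\frac1n\log|\lambda_k(A_n)|\to\gamma_k$ in probability for every $k$.
\end{theorem}

\subsection{Results}

\begin{theorem}\label{thm1}
Let $\mu_1,\mu_2,\dots$ be arbitrary probability measures on $\R$. Let $X_1,X_2,\dots$ be independent $N\times N$ matrices, the entries of $X_t$ being i.i.d.\ with law $\mu_t$. Put $c_N=2^{-2^{18}N^7}$. Then for all $n\geq1$ and $1\leq k<N$,
\[
\E\,\rho_k(A_n)\leq 9e^{-c_Nn}.
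\]
In particular,
\[
\Pr(A_n\text{ has all eigenvalues real})\geq1-9Ne^{-c_Nn}.
\]
\end{theorem}

The conjecture is the case $\mu_1=\mu_2=\cdots$. The theorem also has the following consequences.

\begin{corollary}\label{cor:as}
In the setting of Theorem \ref{thm1}, almost surely, for all large $n$ the eigenvalues of $A_n$ are real and satisfy $|\lambda_{k+1}(A_n)|\leq e^{-c_Nn/2}|\lambda_k(A_n)|$ for $1\leq k<N$.
\end{corollary}

\begin{corollary}\label{cor:lyap}
Let all entries be i.i.d.\ with law $\mu$, and assume that $X_1$ is almost surely invertible with $\E\log\max(\|X_1\|,\|X_1^{-1}\|)<\infty$. Then $\gamma_k-\gamma_{k+1}\geq c_N$ for $1\leq k<N$.
\end{corollary}

Uniformity in the law is not a general feature of matrix products. The estimate for $\rho_k$ fails for the products with inverted factors whose complex Gaussian version is studied in \cite[Chapter 5]{Red16a}.

\begin{eg}
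Let $N=2$ and $X_t=\one\one^T+\epsilon\,\Xi_t$, where $\one=(1,1)^T$ and $\Xi_t$ is a standard Gaussian matrix. Put $v=(1,-1)^T$ and $\zeta_t=v^T\Xi_tv$. As $\epsilon\to0$,
\[
X_1^{-1}X_2\longrightarrow I+\zeta_1^{-1}vv^T(\Xi_2-\Xi_1).
\]
The limit multiplies $v$ by $\zeta_2/\zeta_1$ and acts trivially on $\R^2/\R v$. Therefore
\[
\lim_{\epsilon\to0}\E\,\rho_1\bigl(X_1^{-1}X_2\cdots X_{2r-1}^{-1}X_{2r}\bigr)=\E\exp\Bigl(-\Bigl|\sum_{j=1}^r\log\bigl|\zeta_{2j}/\zeta_{2j-1}\bigr|\Bigr|\Bigr).
\]
By the local limit theorem, the right hand side has order $r^{-1/2}$.
\end{eg}

The constant $c_N$ is very small. We obtain the correct order in $N$ for the following class of laws.

\begin{definition}
We call $\mu$ \emph{regular} if it has mean zero, finite variance, and an absolutely continuous density $f$ whose score $\psi=-f'/f$ satisfies $\E[(1+x^2)\psi(x)^2]<\infty$ for $x\sim\mu$. In that case define
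\[
J(\mu)=\tfrac12\max\Bigl\{\Var\bigl(x\psi(x)\bigr),\ 1+\E[x^2]\,\E[\psi(x)^2]\Bigr\}.
\]
\end{definition}

The number $J(\mu)$ is invariant under scaling. It is at least $1$, because $\E[x\psi(x)]=1$.

\begin{eg}
We have $J=1$ for the Gaussian law and $J=3/2$ for the Laplace law. Let $x=y+G$, where $y$ is any centred variable of finite variance and $G$ is an independent centred Gaussian of variance $t$. Then $\psi(x)=\E[G/t\mid x]$, and Jensen's inequality gives $J\leq\frac12(1+\E[x^2]/t)$.
\end{eg}

\begin{theorem}\label{thm2}
Let all entries of $X_1,X_2,\dots$ be i.i.d.\ with a regular law $\mu$, and let $J=J(\mu)$. Then
\begin{equation}\label{eq:gap}
\frac{2}{4JN+1}\leq\min_{1\leq k<N}(\gamma_k-\gamma_{k+1})\leq\frac{\log(200J)}{N-1},
\end{equation}
and for all $n\geq1$,
\begin{equation}\label{eq:real}
\Pr(A_n\text{ has all eigenvalues real})\geq1-200\sqrt J\,N^6\exp\Bigl(-\frac{n}{8JN+2}\Bigr).
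\end{equation}
\end{theorem}

\begin{remark}
By Theorem \ref{newman}, the lower bound in \eqref{eq:gap} is asymptotically an equality for Gaussian entries. By \eqref{eq:real}, for a fixed regular law the spectrum is real with probability tending to $1$ when $N\to\infty$ and $n\geq49JN\log N$. At most the logarithm can be saved in general. Akemann and Byun, in \cite{AB24}, showed that for Gaussian entries and $n$ proportional to $N$, the expected proportion of real eigenvalues stays below $1$.
\end{remark}

We do not know whether the two theorems have a common strengthening.

\begin{question}
Does Theorem \ref{thm1} hold with $c_N=c/N$ for an absolute constant $c>0$?
\end{question}

\subsection{Proofs of corollaries.}

Theorem \ref{thm1} and Markov's inequality give, for every $\epsilon>0$,
\begin{equation}\label{eq:markov}
\Pr\bigl(\rho_k(A_n)\geq e^{-(c_N-\epsilon)n}\bigr)\leq9e^{-\epsilon n}.
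\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:as}]
Take $\epsilon=c_N/2$ in \eqref{eq:markov} and apply the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lyap}]
By Theorem \ref{aounsert}, $\frac1n\log\rho_k(A_n)\to\gamma_{k+1}-\gamma_k$ in probability. By \eqref{eq:markov}, this limit is at most $-c_N+\epsilon$ for every $\epsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}.}\label{sec:proof1}

\subsection{Outline of proof.}

Fix $1\leq k<N$. Let $\Lambda=\bigwedge^k\R^N$ with its usual Euclidean structure, and write $\widehat M=\bigwedge^kM$. The map $M\mapsto\widehat M$ respects products and transposes. The eigenvalues of $\widehat M$ are the products of $k$ eigenvalues of $M$, so $\rho_1(\widehat M)=\rho_k(M)$ for invertible $M$.

Let $\one=e_1+\dots+e_N$, and let $\mathcal W\subset\Lambda$ consist of the two vectors
\[
e_1\wedge\dots\wedge e_k\qquad\text{and}\qquad\one\wedge e_1\wedge\dots\wedge e_{k-1}.
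\]
Their squared lengths are $1$ and $N-k+1$, and their inner product is $\pm1$. Hence
\begin{equation}\label{eq:W}
|w|\leq\sqrt N\quad\text{and}\quad|\langle w,w'\rangle|\geq1\qquad\text{for all }w,w'\in\mathcal W.
\end{equation}

\begin{definition}
A linear map $H$ of $\Lambda$ is \emph{good} if $H=\kappa(ww'^T+E)$ for some $\kappa\neq0$, some $w,w'\in\mathcal W$, and some $E$ with $\|E\|\leq\frac1{32N}$. Otherwise it is \emph{bad}.
\end{definition}

The theorem will follow from three statements.
\begin{enumerate}
\item[(A1)] A product of $r$ good maps has $\rho_1\leq4^{-r}$.
\item[(A2)] For each law without atoms we can define a set of \emph{graded} matrices, whose probability depends only on $N$. Let $Z,Z'$ be independent and conditioned to be graded, possibly for two different laws. Then $\Pr(\widehat ZG\widehat Z'^T\text{ is bad})\leq2^{-12}$ for every fixed $G\in\GL(\Lambda)$.
\item[(A3)] Let $L_1,R_1,\dots,L_q,R_q$ be independent random elements of $\GL(\Lambda)$ such that $\Pr(L_iGR_j\text{ is bad})\leq2^{-12}$ for all $i,j$ and all fixed $G\in\GL(\Lambda)$. Then for all fixed $G_1,\dots,G_q\in\GL(\Lambda)$,
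\[
\E\,\rho_1\bigl(L_1G_1R_1\,L_2G_2R_2\cdots L_qG_qR_q\bigr)\leq8\cdot2^{-q}.
\]
\end{enumerate}

Statement (A1) is a standard cone argument. Statement (A3) is a form of the pivoting technique of Gou\"ezel \cite{Gou22}, which P\'eneau adapted to matrices. We prove it by a short counting argument on a circle. The uniformity in the law comes from (A2). With a probability that does not depend on the law, the entries lie at widely separated distances from one point. In that situation a single monomial dominates the expansion of $\widehat ZG\widehat Z'^T$, whatever $G$ is.

\subsection{Products of good maps.}

\begin{lemma}\label{lem:cone}
Statement (A1) holds.
\end{lemma}

\begin{proof}
Scalars do not change $\rho_1$, so we may take $\kappa=1$ in each factor. Let $M$ be the product, and let
\[
\mathcal C=\bigl\{w+z:\ w\in\mathcal W,\ |z|\leq1/(2\sqrt N)\bigr\}.
\]
Every $v\in\mathcal C$ satisfies $\frac12\leq|v|\leq2\sqrt N$. Let $H=ww'^T+E$ be one of the factors and let $v\in\mathcal C$. By \eqref{eq:W}, the number $t=\langle w',v\rangle$ satisfies $|t|\geq\frac12$. Moreover $Hv=t(w+Ev/t)$ and $|Ev/t|\leq1/(8\sqrt N)$. So $Hv$ is an element of $\mathcal C$ multiplied by a scalar of modulus at least $\frac12$. Iterating, we get $\|M^j\|\geq2^{-rj}/(4\sqrt N)$ for all $j$, and hence $|\lambda_1(M)|\geq2^{-r}$.

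On the other hand, $\|\bigwedge^2H\|=\sigma_1(H)\sigma_2(H)\leq2N\cdot\frac1{32N}=\frac1{16}$. Therefore $|\lambda_1(M)\lambda_2(M)|\leq16^{-r}$. Dividing by $|\lambda_1(M)|^2$ completes the proof.
\end{proof}

\subsection{Graded matrices.}

We fix the parameters
\[
m=2^{13}N^2,\qquad h=8N^2,\qquad B=2^{h/2},\qquad u=2^{-Nm(h+2)}.
\]
The next lemma is a measure-theoretic relative of the fact that a long sequence of numbers contains, after a translation, a rapidly growing or rapidly decaying subsequence (see \cite{BM14}).

\begin{lemma}\label{lem:scales}
Let $\mu$ be a probability measure on $\R$ without atoms. There are $b\in\R$ and Borel sets $S_1,\dots,S_{Nm}\subset\R\setminus\{b\}$, each of mass $u$, such that
\begin{equation}\label{eq:sep}
|x-b|\geq B^2|x'-b|\qquad\text{whenever }x\in S_i,\ x'\in S_{i'}\text{ and }i<i'.
\end{equation}
\end{lemma}

\begin{proof}
Let $I_0$ be a compact interval of mass $\frac12$. Given $I_j$, let $I_{j+1}$ be a shortest closed subinterval with half the mass of $I_j$. It exists because the mass of an interval is a continuous function of its endpoints. Then $\mu(I_j)=2^{-j-1}$. One of the two halves of $I_j$ carries at least half of its mass, so $0<|I_{j+1}|\leq|I_j|/2$.

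Choose $b\in\bigcap_jI_j$ and put
\[
T_j=\{x\in I_j:\ |x-b|\geq|I_{j+1}|/2\}.
\]
The set $I_j\setminus T_j$ is an increasing union of closed subintervals of $I_j$ that are shorter than $I_{j+1}$. So it has mass at most $2^{-j-2}$, and $\mu(T_j)\geq2^{-j-2}$. If $x\in T_j$, $x'\in T_{j'}$ and $j'\geq j+h+2$, then
\[
|x'-b|\leq|I_{j'}|\leq2^{-h-1}|I_{j+1}|\leq2^{-h}|x-b|.
\]
For $i\leq Nm$ the set $T_{(i-1)(h+2)}$ has mass at least $u$. Take for $S_i$ a subset of it with mass exactly $u$.
\end{proof}

\begin{definition}
Fix $b$ and the sets $S_i$ for each $\mu$ without atoms. An $N\times N$ matrix is \emph{graded for $\mu$} if, for each $i$, all entries of row $i$ lie in $S_{(i-1)m+1}\cup\dots\cup S_{im}$.
\end{definition}

A matrix with i.i.d.\ entries of law $\mu$ is graded with probability $(mu)^{N^2}$. Condition on this event, and write the entries as $b+\xi_{ij}$. The $\xi_{ij}$ are then independent and non-zero, and each entry falls in each of its $m$ sets with probability $1/m$. From \eqref{eq:sep} we get
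\begin{align}
&\Pr\bigl(t/B<|\xi_{ij}|<tB\bigr)\leq1/m&&\text{for every }t>0,\label{eq:spread}\\
&|\xi_{ij}|>|\xi_{i'j'}|&&\text{whenever }i<i'.\label{eq:order}
\end{align}

We need the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV87} in multiplicative form. We include the usual proof.

\begin{lemma}\label{lem:isolation}
Let $\xi_1,\dots,\xi_d$ be independent non-zero random variables, each satisfying \eqref{eq:spread}. Let $\mathcal S$ be a non-empty family of subsets of $\{1,\dots,d\}$, and let $a_S\neq0$ be constants. Put $Y_S=|a_S\prod_{i\in S}\xi_i|$. With probability at least $1-d/m$, there is $S\in\mathcal S$ such that $Y_S\geq BY_{S'}$ for all $S'\in\mathcal S\setminus\{S\}$.
\end{lemma}

\begin{proof}
Consider an index $i$ that belongs to some members of $\mathcal S$ but not to all. The ratio
\[
Q_i=\frac{\max_{S\ni i}Y_S}{\max_{S\not\ni i}Y_S}
\]
equals $|\xi_i|$ times a positive function of the other variables. Hence $\Pr(1/B<Q_i<B)\leq1/m$. Suppose that none of these events occurs. Let $S$ maximize $Y_S$, let $S'\neq S$, and choose $i$ in exactly one of $S,S'$. If $i\in S$, then $Q_i\geq1$, so $Q_i\geq B$ and $Y_S\geq BY_{S'}$. If $i\in S'$, then $Q_i\leq1$, so $Q_i\leq1/B$, with the same conclusion.
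\end{proof}

\begin{lemma}\label{lem:graded}
Statement (A2) holds.
\end{lemma}

\begin{proof}
Write $Z$ as a sum of matrices of rank at most one,
\[
Z=b\one\one^T+\sum_{i,j}\xi_{ij}e_ie_j^T.
\]
By the Cauchy--Binet formula, $\bigwedge^k\bigl(\sum_ax_ay_a^T\bigr)$ is the sum over $a_1<\dots<a_k$ of
\[
(x_{a_1}\wedge\dots\wedge x_{a_k})(y_{a_1}\wedge\dots\wedge y_{a_k})^T.
\]
In the expansion of $\widehat Z$, the terms that repeat a row or a column vanish. The remaining terms are indexed by \emph{words} $\omega$, each consisting of rows $i_1<\dots<i_r$ and distinct columns $j_1,\dots,j_r$, with $r\in\{k-1,k\}$. Put $\xi_\omega=\xi_{i_1j_1}\cdots\xi_{i_rj_r}$ and
\begin{align*}
w_\omega&=e_{i_1}\wedge\dots\wedge e_{i_r},&v_\omega&=e_{j_1}\wedge\dots\wedge e_{j_r}&&\text{if }r=k,\\
w_\omega&=\one\wedge e_{i_1}\wedge\dots\wedge e_{i_r},&v_\omega&=b\,\one\wedge e_{j_1}\wedge\dots\wedge e_{j_r}&&\text{if }r=k-1.
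\end{align*}
Then $\widehat Z=\sum_\omega\xi_\omega w_\omega v_\omega^T$ and $|w_\omega|\leq\sqrt N$. Define $\xi'_\omega$ and $v'_\omega$ in the same way for $Z'$. We obtain
\begin{equation}\label{eq:expand}
\widehat ZG\widehat Z'^T=\sum_{\omega,\omega'}\kappa_{\omega\omega'}\,w_\omega w_{\omega'}^T,\qquad\kappa_{\omega\omega'}=\langle v_\omega,Gv'_{\omega'}\rangle\,\xi_\omega\xi'_{\omega'}.
\end{equation}

The numbers $\langle v_\omega,Gv'_{\omega'}\rangle$ are constants. They do not all vanish, because $Z$ and $Z'$ have independent entries without atoms and so are almost surely invertible. Different pairs $(\omega,\omega')$ involve different subsets of the $2N^2$ variables $\xi_{ij},\xi'_{ij}$. In particular there are at most $2^{2N^2}$ pairs. By Lemma \ref{lem:isolation}, with probability at least $1-2N^2/m=1-2^{-12}$, one coefficient $\kappa=\kappa_{\omega\omega'}\neq0$ exceeds every other coefficient in modulus by a factor of at least $B$.

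We claim that the rows of this word $\omega$ are $1,\dots,r$. If not, replace them by $1,\dots,r$ and keep the list of columns. This leaves $v_\omega$ unchanged and, by \eqref{eq:order}, strictly increases $|\xi_\omega|$. That contradicts the maximality of $|\kappa|$. Hence $w_\omega\in\mathcal W$, and in the same way $w_{\omega'}\in\mathcal W$.

The other terms of \eqref{eq:expand} have total norm at most
\[
2^{2N^2}N\,\frac{|\kappa|}{B}=2^{-2N^2}N|\kappa|\leq\frac{|\kappa|}{32N},
\]
since $32N^2\leq2^{2N^2}$ for $N\geq2$. So $\widehat ZG\widehat Z'^T$ is good.
\end{proof}

\subsection{Merging on a circle.}

\begin{lemma}\label{lem:merge}
Statement (A3) holds.
\end{lemma}

\begin{proof}
The bound is trivial for $q\leq3$, so let $q\geq4$ and $s=\lceil q/4\rceil$. Put $H_i=L_iG_iR_i$, and place the indices $1,\dots,q$ on a circle. An arc $(i,i+1,\dots,j)$ is called good or bad according as $H_iH_{i+1}\cdots H_j$ is good or bad. We call $i$ and $j$ its \emph{ends}.

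Start from the partition of the circle into $q$ singletons. If the current partition has a bad arc, \emph{mark} one such arc, and replace it and its two neighbours by their union. Stop when all arcs are good or when $s$ arcs have been marked. While fewer than $s$ arcs have been marked, the partition has at least $q-2(s-1)>q/2\geq2$ arcs. So every step is well defined, and every marked arc is a proper arc.

Suppose that we stop with fewer than $s$ marked arcs. Then a cyclic rotation of $H_1\cdots H_q$ is a product of more than $q/2$ good maps. Cyclic rotation preserves eigenvalues, so (A1) gives $\rho_1(H_1\cdots H_q)\leq2^{-q}$.

Otherwise the marked arcs form a family of $s$ bad proper arcs with the following property.
\begin{quote}
$(*)$ Any two arcs of the family are disjoint, or one lies inside the other and contains neither end of the larger one.
\end{quote}
Indeed, a marked arc is merged at once with both its neighbours. An arc marked later either contains this union or is disjoint from it.

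Fix a deterministic family of $s$ proper arcs satisfying $(*)$, and let $(i,\dots,j)$ be a longest arc in it. Its product has the form $L_iGR_j$, where $G$ involves neither $L_i$ nor $R_j$. By $(*)$, the products over the other arcs do not involve $L_i$ or $R_j$ either. Conditionally on all the remaining variables, this arc is bad with probability at most $2^{-12}$. By induction, all $s$ arcs are bad with probability at most $2^{-12s}\leq2^{-3q}$.

To count the families, put an opening bracket before the first index of each arc and a closing bracket after its last index. By $(*)$, an opening bracket that is followed directly by a closing bracket belongs to the same arc. Deleting such a pair and repeating recovers the whole family. So a family is determined by two subsets of $\{1,\dots,q\}$, and there are at most $4^q$ families. The procedure therefore marks $s$ arcs with probability at most $4^q2^{-3q}=2^{-q}$. Hence $\E\,\rho_1(H_1\cdots H_q)\leq2\cdot2^{-q}$.
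\end{proof}

\subsection{Completion of the proof.}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume first that no $\mu_t$ has an atom, so that all $X_t$ are almost surely invertible. For $j\leq n/2$, call $j$ \emph{selected} if $X_{2j-1}^T$ is graded for $\mu_{2j-1}$ and $X_{2j}$ is graded for $\mu_{2j}$. These events are independent, and each has probability
\[
p=(mu)^{2N^2}\geq2^{-2^{14}N^5(8N^2+2)}\geq4c_N.
\]

Condition on the set $\{j_1<\dots<j_q\}$ of selected indices and on all factors outside the selected pairs. The $2q$ factors in the selected pairs remain independent, each conditioned only on its own grading. Put
\[
L_i=\widehat X_{2j_i},\qquad R_i=\widehat X_{2j_{i+1}-1},\qquad\text{where }j_{q+1}=j_1.
\]
Let $G_i$ be the product of the $\widehat X_t$ that lie between $L_i$ and $R_i$ in cyclic order. If $q\geq1$, then $L_1G_1R_1\cdots L_qG_qR_q$ is a cyclic rotation of $\widehat A_n$. The hypothesis of (A3) holds by (A2). Hence the conditional expectation of $\rho_k(A_n)$ is at most $8\cdot2^{-q}$, and this is also true for $q=0$. Since $q$ is binomial,
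\[
\E\,\rho_k(A_n)\leq8(1-p/2)^{\lfloor n/2\rfloor}\leq8e^{-c_N(n-1)}\leq9e^{-c_Nn}.
\]

For general laws, add to each entry an independent standard Gaussian variable multiplied by $\epsilon$. The new laws have no atoms, and the bound does not depend on $\epsilon$. The function $\rho_k$ is continuous where $\lambda_k\neq0$ and vanishes elsewhere, so it is lower semicontinuous. Fatou's lemma gives the bound at $\epsilon=0$.

Finally, the probability of a non-real eigenvalue is at most $\sum_k\Pr(\rho_k(A_n)=1)\leq\sum_k\E\,\rho_k(A_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm2}.}\label{sec:proof2}

\subsection{Outline of proof.}

By scaling we may assume that $\mu$ has variance $1$. Write $X$ for a copy of $X_1$, and put $g=2/(4JN+1)$. We will prove three statements.
\begin{enumerate}
\item[(B1)] For $s\in\{\frac12,\frac14,\frac18,\dots\}$, $n\geq0$ and $1\leq k<N$,
\[
\E\Bigl(\frac{\sigma_{k+1}(A_n)}{\sigma_k(A_n)}\Bigr)^s\leq2(16N)^se^{-s(1-s)gn}.
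\]
\item[(B2)] For every fixed invertible $M$ and $1\leq k<N$,
\[
\Pr\bigl(\rho_k(MX)=1\bigr)\leq25\sqrt J\,N^4\Bigl(\frac{\sigma_{k+1}(M)}{\sigma_k(M)}\Bigr)^{1/2}.
\]
\item[(B3)] The exponents are finite, and $\sum_{k=1}^N(\gamma_1-\gamma_k)\leq\frac N2\log(200J)$.
\end{enumerate}

These imply the theorem. By (B1) and Jensen's inequality, $\gamma_k-\gamma_{k+1}\geq(1-s)g$, and letting $s\to0$ gives the lower bound in \eqref{eq:gap}. The sum in (B3) is at least $N(N-1)/2$ times the smallest gap, which gives the upper bound. Now apply (B2) with $M=A_{n-1}$, then (B1) with $s=\frac12$, and sum over $k$. The probability of a non-real eigenvalue is at most $200\sqrt J\,N^{11/2}e^{-g(n-1)/4}$. Since $e^{g/4}\leq\sqrt N$ and $g/4=1/(8JN+2)$, this proves \eqref{eq:real}.

For (B1) we follow a line inside a moving plane. The same projective lines are used in the entropy arguments of Lessa \cite{Les21} and of \cite{BDQ25}. Fisher information was used to bound Lyapunov exponents of stochastic differential equations by Bedrossian, Blumenthal and Punshon-Smith \cite{BBP22}; see also \cite{Dro26}. Here the constant comes from applying the Cram\'er--Rao inequality to one flag at a time.

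Integration by parts and the Cauchy--Schwarz inequality give the following facts, which we use freely:
\begin{gather*}
\E\psi(x)=0,\qquad\E[x\psi(x)]=1,\qquad\E\psi(x)^2\leq2J-1,\\
\sup f\leq\int|f'|\leq\sqrt{2J},\qquad\sup|x|f(x)\leq\int|(xf)'|=\E|1-x\psi(x)|\leq\sqrt{2J}.
\end{gather*}

\subsection{Gaps between singular values.}

\begin{lemma}\label{lem:CR}
Let $u,u'\in\R^N$ be orthonormal, let $H=uu^T-u'u'^T$, and let $\alpha>0$. Suppose that $\eta\geq0$ is a measurable function on $\GL_N(\R)$ with $\E\eta(X)^2<\infty$, and that $\eta(Me^{tH})=e^{-\alpha t}\eta(M)$ for all $M$ and $t$. Then
\[
\E\eta(X)^2\geq\Bigl(1+\frac{\alpha^2}{4JN}\Bigr)\bigl(\E\eta(X)\bigr)^2.
\]
\end{lemma}

\begin{proof}
Let $Q(M)=\prod_{i,j}\sqrt{f(M_{ij})}$ and $Q_t(M)=Q(Me^{tH})$. Finite Fisher information implies that $\sqrt f\in W^{1,2}(\R)$, with derivative $-\frac12\psi\sqrt f$. The weak derivative of $Q$ along the flow $M\mapsto Me^{tH}$ is therefore $-\frac12Q\sum_iS(M_i)$, where $M_i$ is row $i$ of $M$ and $S(x)=\sum_{a,b}H_{ab}x_a\psi(x_b)$. Since $H$ is symmetric with trace zero,
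\[
S(x)=\sum_aH_{aa}\bigl(x_a\psi(x_a)-1\bigr)+\sum_{a<b}H_{ab}\bigl(x_a\psi(x_b)+x_b\psi(x_a)\bigr).
\]
For a row of $X$ these summands are centred and pairwise uncorrelated. Also $\E(x_a\psi(x_b)+x_b\psi(x_a))^2=2(1+\E\psi^2)$ for $a\neq b$. Hence $\E S^2\leq2J\sum_{a,b}H_{ab}^2=4J$. The rows are independent, so the derivative of $Q$ along the flow has $L^2$ norm at most $\sqrt{JN}$. The flow preserves Lebesgue measure, and therefore
\[
\|Q_t-Q\|_2\leq|t|\sqrt{JN}.
\]

Put $\bar\eta=\E\eta(X)$. Under the probability density $Q_t^2$, the function $\eta$ has the law of $e^{\alpha t}\eta(X)$. Thus for $t>0$,
\begin{align*}
(e^{\alpha t}-1)\bar\eta&=\int(\eta-\bar\eta)(Q_t^2-Q^2)\leq\|Q_t-Q\|_2\,\|(\eta-\bar\eta)(Q_t+Q)\|_2\\
&\leq t\sqrt{JN}\Bigl(\sqrt{\E(e^{\alpha t}\eta(X)-\bar\eta)^2}+\sqrt{\Var\eta(X)}\Bigr).
\end{align*}
Dividing by $t$ and letting $t\to0$, we get $\alpha\bar\eta\leq2\sqrt{JN\Var\eta(X)}$.
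\end{proof}

Fix $k$. By a \emph{flag} we mean a triple $V=(V_{k-1}\subset V_k\subset V_{k+1})$ of subspaces of $\R^N$ with $\dim V_j=j$. For invertible $M$, let $D_j$ be the factor by which $M$ multiplies $j$-dimensional volume on $V_j$, with $D_0=1$. Define
\[
\varphi(M,V)=\frac{D_{k-1}D_{k+1}}{D_k^2},\qquad\text{so that}\qquad\varphi(M'M,V)=\varphi(M',MV)\,\varphi(M,V).
\]
A \emph{pencil} $\ell$ is the set of flags with given $V_{k-1}$ and $V_{k+1}$. It is the projective line of the Euclidean plane $V_{k+1}/V_{k-1}$, and we give it the uniform probability measure.

A linear isomorphism $T$ of Euclidean planes acts on lines with Jacobian $|\det T|/|Tu|^2$ at the line through a unit vector $u$. For the map induced by $M$ on $V_{k+1}/V_{k-1}$, and $u$ spanning $V_k/V_{k-1}$, we have $|\det T|=D_{k+1}/D_{k-1}$ and $|Tu|=D_k/D_{k-1}$. So the Jacobian is $\varphi(M,V)$, and for measurable $F\geq0$,
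\begin{equation}\label{eq:jac}
\int_\ell\varphi(M,V)F(MV)\,dV=\int_{M\ell}F(V)\,dV.
\end{equation}

\begin{lemma}\label{lem:pencil}
Let $s=2^{-j}$ with $j\geq1$. For every pencil $\ell$ and every $n\geq0$,
\[
\int_\ell\E\,\varphi(A_n,V)^s\,dV\leq e^{-s(1-s)gn}.
\]
\end{lemma}

\begin{proof}
Put $F_n(V)=(\E\varphi(A_n,V)^s)^{1/s}$ and $a_n=\sup_\ell\int_\ell F_n$, so that $a_0=1$. By Jensen's inequality it is enough to show that $a_{n+1}\leq e^{-(1-s)g}a_n$. We may assume inductively that $a_n<\infty$.

For a flag $V$ let $\eta_V(M)=\varphi(M,V)F_n(MV)$. Since $A_{n+1}=A_nX_{n+1}$,
\[
F_{n+1}(V)=\bigl(\E\,\eta_V(X)^s\bigr)^{1/s}.
\]
By \eqref{eq:jac}, $\int_\ell\E\eta_V(X)\,dV\leq a_n$. In particular $\E\eta_V(X)<\infty$ for almost every $V\in\ell$. Fix such a $V$.

Choose unit vectors $u\in V_k\cap V_{k-1}^\perp$ and $u'\in V_{k+1}\cap V_k^\perp$, and let $H=uu^T-u'u'^T$. The matrix $e^{tH}$ fixes the flag $V$, and $\varphi(e^{tH},V)=e^{-2t}$. Hence $\eta_V(Me^{tH})=e^{-2t}\eta_V(M)$. For $i=1,\dots,j$, apply Lemma \ref{lem:CR} to $\eta_V^{2^{-i}}$ with $\alpha=2^{1-i}$. This gives
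\[
\E\,\eta_V^{2^{1-i}}\geq\Bigl(1+\frac1{4^iJN}\Bigr)\bigl(\E\,\eta_V^{2^{-i}}\bigr)^2.
\]
Combining these $j$ inequalities,
\[
\E\,\eta_V(X)\geq F_{n+1}(V)\prod_{i=1}^j\Bigl(1+\frac1{4^iJN}\Bigr)^{2^{i-1}}.
\]
Since $\log(1+1/y)\geq1/(1+y)$, the logarithm of the product is at least
\[
\sum_{i=1}^j\frac{2^{i-1}}{4^iJN+1}\geq\sum_{i=1}^j\frac{2^{1-i}}{4JN+1}=(1-s)g.
\]
Integrating over $\ell$ completes the proof.
\end{proof}

\begin{lemma}
Statement (B1) holds.
\end{lemma}

\begin{proof}
Let $O$ be a Haar distributed orthogonal matrix with columns $u_1,\dots,u_N$, and let $V_j$ be the span of the first $j$ columns. Fix an invertible $M$. Write $MO=O'R$, with $O'$ orthogonal and $R$ upper triangular with positive diagonal entries $r_1,\dots,r_N$. Then $\varphi(M,V)=r_{k+1}/r_k$.

Condition on $u_1,\dots,u_{j-1}$, and let $\Pi$ be the orthogonal projection onto $(MV_{j-1})^\perp$. Then $r_j=|\Pi Mu_j|$. The map $\Pi M$ vanishes on $V_{j-1}$. Its norm is at least $\sigma_j(M)$, because $M-\Pi M$ has rank at most $j-1$. Hence $r_j\geq\sigma_j(M)|\langle u_j,y\rangle|$ for a fixed unit vector $y\in V_{j-1}^\perp$. As $u_j$ is uniform on the unit sphere of $V_{j-1}^\perp$, we have $\Pr(|\langle u_j,y\rangle|<t)\leq t\sqrt N$. Thus
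\[
\Pr\bigl(r_j\geq\sigma_j(M)/(4\sqrt N)\bigr)\geq3/4.
\]
Apply this to $M^{-T}O=O'R^{-T}$ with the order of the columns reversed. The diagonal entry and the singular value in position $N+1-j$ are now $1/r_j$ and $1/\sigma_j(M)$. So we also have $\Pr(r_j\leq4\sqrt N\sigma_j(M))\geq3/4$.

It follows that $\varphi(M,V)\geq\sigma_{k+1}(M)/(16N\sigma_k(M))$ with probability at least $\frac12$. Hence
\[
\bigl(\sigma_{k+1}(M)/\sigma_k(M)\bigr)^s\leq2(16N)^s\,\E_O\,\varphi(M,V)^s.
\]
Take $M=A_n$, independent of $O$. Given $V_{k-1}$ and $V_{k+1}$, the flag $V$ is uniform in its pencil, so Lemma \ref{lem:pencil} applies.
\end{proof}

\subsection{From singular values to eigenvalues.}

\begin{lemma}\label{lem:annulus}
Let $\Sigma$ be diagonal with entries $\sigma_1\geq\dots\geq\sigma_N>0$. Let $G$ be an $N\times N$ matrix whose upper left $k\times k$ block $G_{11}$ is invertible, and put $\kappa=\|G\|\|G_{11}^{-1}\|$. If $6\kappa^2\sigma_{k+1}<\sigma_k$, then $\rho_k(\Sigma G)<1$.
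\end{lemma}

\begin{proof}
We may assume that $\|G\|=1$, so that $\|G_{11}^{-1}\|=\kappa\geq1$. Let $\Sigma_1,\Sigma_2$ be the two diagonal blocks of $\Sigma$. For $t\in[0,1]$, obtain $G(t)$ from $G$ by multiplying the blocks $G_{12},G_{21},G_{22}$ by $t$. Let $z$ lie in the non-empty annulus
\[
3\kappa\sigma_{k+1}<|z|\leq\sigma_k/(2\kappa).
\]
Then $G_{11}-z\Sigma_1^{-1}$ has an inverse of norm at most $2\kappa$. Its Schur complement in $G(t)-z\Sigma^{-1}$ is
\[
tG_{22}-t^2G_{21}(G_{11}-z\Sigma_1^{-1})^{-1}G_{12}-z\Sigma_2^{-1}.
\]
This matrix is invertible, because its first two terms have total norm at most $1+2\kappa\leq3\kappa<|z|/\sigma_{k+1}$. Hence $\Sigma G(t)$ has no eigenvalue in the annulus.

At $t=0$ there are $k$ eigenvalues of modulus at least $\sigma_k/\kappa$, and the others are zero. By continuity, the annulus separates $\lambda_k$ from $\lambda_{k+1}$ at $t=1$ as well.
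\end{proof}

\begin{lemma}\label{lem:smallball}
Let $U,W$ be fixed $N\times k$ matrices with orthonormal columns, and let $\kappa=\|X\|\,\|(W^TXU)^{-1}\|$. Then $\Pr(\kappa\geq t)\leq10\sqrt J\,N^4/t$ for all $t>0$.
\end{lemma}

\begin{proof}
The polynomial $\det(W^TXU)$ is not identically zero, and it is affine in each entry of $X$. The matrix $\Gamma=U(W^TXU)^{-1}W^T$ has the same norm as $(W^TXU)^{-1}$. Its entry $\Gamma_{ba}$ is the logarithmic derivative of this determinant with respect to $x=X_{ab}$. Given the other entries of $X$, therefore, either $\Gamma_{ba}=0$ or $\Gamma_{ba}=1/(x-y)$ for a constant $y$.

Let $Z$ be the Euclidean norm of the other entries, so that $\|X\|\leq|x|+Z$ and $\E Z\leq N$. Let $t\geq4$. If $\|X\||\Gamma_{ba}|\geq t$, then
\[
|x-y|\leq2Z/t\qquad\text{or}\qquad|x-y|\leq2|x|/t.
\]
The first event has probability at most $4\sqrt{2J}\,N/t$. On the second, $x$ has the sign of $y$, and $\log|x|$ lies in a fixed interval of length $\log\frac{1+2/t}{1-2/t}\leq6/t$. Since $|x|f(x)\leq\sqrt{2J}$, this has probability at most $6\sqrt{2J}/t$. Hence
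\[
\Pr\bigl(\|X\||\Gamma_{ba}|\geq t\bigr)\leq10\sqrt J\,N/t,
\]
and this bound is trivial for $t<4$. Now use $\|\Gamma\|\leq N\max_{a,b}|\Gamma_{ba}|$ and a union bound.
\end{proof}

\begin{lemma}
Statement (B2) holds.
\end{lemma}

\begin{proof}
Let $M=U\Sigma W^T$ be a singular value decomposition. Then $MX$ is similar to $\Sigma G$ with $G=W^TXU$. By Lemma \ref{lem:annulus}, the event $\rho_k(MX)=1$ forces $\kappa\geq(\sigma_k(M)/6\sigma_{k+1}(M))^{1/2}$. Apply Lemma \ref{lem:smallball} to the first $k$ columns of $U$ and $W$, and note that $10\sqrt6<25$.
\end{proof}

\subsection{The upper bound for the smallest gap.}

\begin{lemma}
Statement (B3) holds.
\end{lemma}

\begin{proof}
Since $\E\operatorname{Tr}(A_nA_n^T)=N^{n+1}$, we have $\gamma_1\leq\frac12\log N$. Also $\sum_k\gamma_k=\E\log|\det X|$. The modulus of the determinant is the product of the distances of each row from the span of the previous rows. These distances have the form $|\Pi x|$, where $x$ is a row and $\Pi$ is an orthogonal projection, independent of $x$, of rank $d=N,N-1,\dots,1$.

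Let $d\geq2$. The vector field $\Pi x/\sqrt{|\Pi x|^2+\epsilon}$ has length at most $1$ and divergence at least $(d-1)/\sqrt{|\Pi x|^2+\epsilon}$. Integrate by parts and let $\epsilon\to0$. With $\psi$ applied to each coordinate, we get
\[
(d-1)\,\E|\Pi x|^{-1}\leq\E|\Pi\psi(x)|\leq\sqrt{2Jd}.
\]
By Jensen's inequality, $\E\log|\Pi x|\geq\frac12\log\frac d{8J}$.

If $d=1$, then $|\Pi x|=|\langle x,y\rangle|$ for a unit vector $y$. Some coordinate of $y$ has modulus at least $N^{-1/2}$, so $\langle x,y\rangle$ has a density bounded by $\sqrt{2JN}$. Hence $\E\log|\Pi x|\geq-\log(2e\sqrt{2JN})$. Adding these bounds,
\[
\sum_k\gamma_k\geq\frac12\log N!-\frac N2\log(8J)-\frac12\log N-1\geq\frac N2\log N-\frac N2\log(8e^3J).
\]
Since $8e^3<200$, the lemma follows.
\end{proof}

Statements (B1), (B2) and (B3) are now established, and Theorem \ref{thm2} is proved.

\end{document}
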